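\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sq}{Sq}
\def\F{\mathbf F}
\def\RP{\mathbf{RP}}
\def\CP{\mathbf{CP}}

\title{A degree count for Steenrod squares on conjugation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Franz and Puppe showed that the conjugation equation of a conjugation space
  is given by Steenrod squares, and that the degree-halving isomorphism
  commutes with the total square. We obtain both results from one short
  argument. It rests on the Cartan formula and on the fact that a non-zero
  polynomial divisible by $u^a$ and by $(1+u)^b$ has degree at least~$a+b$.
\end{abstract}

\maketitle

\section{Statement of the results}
\noindent
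Let the group $G=\{1,\tau\}$ act on a topological space~$X$, with fixed point
set~$X^\tau$. Cohomology is singular cohomology over~$\F_2$, and $H_G^*$ is the
cohomology of the Borel construction, a module over $H^*(BG)=\F_2[u]$.
There are three restriction maps,
$$
  p\colon H_G^*(X)\to H^*(X),\qquad r\colon H^*(X)\to H^*(X^\tau),
$$
$$
  r_G\colon H_G^*(X)\to H_G^*(X^\tau)=H^*(X^\tau)[u].
$$

Throughout, $X$ is a \emph{conjugation space} as defined by Hausmann, Holm and
Puppe~\cite{HHP}. This means that $H^*(X)$ vanishes in odd degrees and that we
are given additive bijections $\kappa\colon H^{2n}(X)\to H^n(X^\tau)$ and
additive sections $\sigma\colon H^{2n}(X)\to H_G^{2n}(X)$ of~$p$, for all
$n\ge0$, such that each $x\in H^{2n}(X)$ satisfies a \emph{conjugation equation}
\begin{equation}\label{conj}
  r_G(\sigma(x))=\sum_{i=0}^n y_i\,u^{n-i},
  \qquad y_i\in H^{n+i}(X^\tau),\quad y_0=\kappa(x).
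\end{equation}
No finiteness condition is imposed on~$X$.

The three statements below are due to Franz and Puppe~\cite{FP}. The contribution
of this note is their proof, which is compared with the earlier ones in
Section~\ref{remarks}. The main result identifies the classes~$y_i$.

\begin{theorem}\label{main}
  If $x\in H^{2n}(X)$, then
  $$
    r_G(\sigma(x))=\sum_{i=0}^n\Sq^i(\kappa(x))\,u^{n-i}.
  $$
\end{theorem}

\begin{corollary}\label{square}
  The restriction of any $x\in H^*(X)$ to~$X^\tau$ is $r(x)=\kappa(x)^2$.
\end{corollary}

The same argument yields the compatibility of~$\kappa$ with the total
square $\Sq=\sum_i\Sq^i$.

\begin{theorem}\label{commute}
  The maps $\kappa\circ\Sq$ and $\Sq\circ\,\kappa$ agree on~$H^*(X)$.
\end{theorem}

\section{Proofs}
\noindent
We regard an element $f\in H^*(X^\tau)[u]$ as a polynomial in~$u$, and $\deg f$
is its degree as such. Sorting the coefficients by cohomological degree,
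we write $f=\sum_m f_m$ with $f_m\in H^m(X^\tau)[u]$. Each $H^m(X^\tau)[u]$ is a
free $\F_2[u]$-module.

\begin{lemma}\label{lowest}
  Let $\xi\in H_G^*(X)$ be non-zero, not necessarily homogeneous, and let
  $f=r_G(\xi)$. Then for some~$m$ the component~$f_m$ is a non-zero multiple
  of~$u^m$.
\end{lemma}

\begin{proof}
  The Gysin sequence of the double covering $EG\times X\to EG\times_GX$ shows
  that $\ker p=uH_G^*(X)$. Hence $\xi=\sigma(p(\xi))+u\xi'$ for some~$\xi'$, and
  by induction on the cohomological degree $\xi$ is a finite sum
  $\sum_{j,k}\sigma(a_{jk})\,u^k$ with $a_{jk}\in H^{2j}(X)$.
  Take the least~$m$ for which some~$a_{mk}$ is non-zero. By~\eqref{conj},
  the terms with $j>m$ do not contribute to~$f_m$, and
  $f_m=u^m\sum_k\kappa(a_{mk})\,u^k$. This is non-zero because $\kappa$ is
  injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  With $y_0,\dots,y_n$ as in~\eqref{conj}, put
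  $x_i=\kappa^{-1}(y_i)\in H^{2(n+i)}(X)$ and
  $$
    \xi=\Sq(\sigma(x))+\sum_{i=0}^n\sigma(x_i)\,(1+u)^{n-i}.
  $$
  Since $r_G$ commutes with~$\Sq$ and $\Sq(u)=u(1+u)$, the Cartan formula gives
  \begin{equation}\label{f}
    f:=r_G(\xi)
     =\sum_{i=0}^n\Bigl[\Sq(y_i)\,u^{n-i}+r_G(\sigma(x_i))\Bigr](1+u)^{n-i}.
  \end{equation}
  We read off two properties of~$f$.

  \smallskip
  (a) \emph{We have $\deg f\le 2n$, and the coefficient of~$u^{2n}$ is
  $\Sq(y_0)+\sum_{i=0}^n y_i$.}
  This holds because $r_G(\sigma(x_i))$ is $y_iu^{n+i}$ plus lower powers of~$u$,
  by the conjugation equation for~$x_i$.

  \smallskip
  (b) \emph{For $m\le 2n$, the component $f_m$ is divisible by $(1+u)^{2n+1-m}$.}
  Indeed, the $i$-th bracket in~\eqref{f} is $y_i\,(u^{n-i}+u^{n+i})$ plus terms
  with coefficients in $H^{>n+i}(X^\tau)$. So the $i$-th summand contributes
  to~$f_m$ only if $n+i\le m$. If $n+i<m$, its factor $(1+u)^{n-i}$ suffices.
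  If $n+i=m$, one more factor~$1+u$ is needed, and it is supplied by
  $u^{n-i}+u^{n+i}$.

  \smallskip
  Suppose that $\xi\ne0$. By Lemma~\ref{lowest}, some~$f_m$ is a non-zero
  multiple of~$u^m$, and $m\le2n$ by~(a). As $u$ and~$1+u$ are coprime,
  (b) makes $f_m$ a multiple of $u^m(1+u)^{2n+1-m}$. Then $\deg f_m\ge 2n+1$,
  contrary to~(a).

  Therefore $\xi=0$, so $f=0$, and (a) gives $\Sq(y_0)=y_0+\dots+y_n$.
  In cohomological degree~$n+i$ this says that $y_i=\Sq^i(\kappa(x))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{square}]
  Both sides are additive, so let $x\in H^{2n}(X)$. By naturality,
  $r(x)=r(p(\sigma(x)))$ is the value of $r_G(\sigma(x))$ at~$u=0$. This value
  is $\Sq^n(\kappa(x))=\kappa(x)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{commute}]
  For $x\in H^{2n}(X)$, apply~$p$ to the equation $\xi=0$ obtained above.
  As $p(u)=0$, we get $\Sq(x)=x_0+\dots+x_n$. Hence
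  $\kappa(\Sq(x))=y_0+\dots+y_n=\Sq(\kappa(x))$.
\end{proof}

\section{Remarks}\label{remarks}
\noindent
Theorem~\ref{main} was first proved by Krasnov for classes of algebraic cycles
on non-singular projective varieties defined over the reals
\cite[Theorem~4.2]{Krasnov}. Theorem~\ref{commute} goes back to a formula and a
question of Borel and Haefliger \cite[\S5.17]{BH}; see \cite[\S3]{FP} for this
history. Kharlamov and R\u asdeaconu \cite[\S2]{KR} point out that Kalinin
had obtained the analogue of Theorem~\ref{commute} for his effective spaces.
For those, the description by Steenrod squares is part of the definition, and
the proof in~\cite{KR} that conjugation spaces are effective quotes
Theorem~\ref{main} from~\cite{FP}.

The argument closest to ours is the original one of Franz and Puppe, from which
we take the idea of applying Steenrod squares to~\eqref{conj} and expanding the
result by means of~$\sigma$. They use the squares one at a time. A nested
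recursion, together with a digit criterion for binomial coefficients mod~$2$,
shows that $y_i$ is obtained from~$\kappa(x)$ by some universal element of the
Steenrod algebra. They then identify this element on~$(\CP^\infty)^n$, using the
multiplicativity of $\sigma$ and~$\kappa$ and the fact that $(\RP^\infty)^n$
detects Steenrod operations of degree at most~$n$. A second proof is due to
Pitsch, Ricka and Scherer \cite[\S7]{PRS}. It passes through their
characterisation of conjugation spaces of finite type in equivariant stable
homotopy theory, and through computations with equivariant Steenrod operations.

In Section~2 the degree count replaces all these steps. It treats one class~$x$
at a time, with no recursion on the coefficients, no binomial coefficients and
no test space. It uses neither the Adem relations nor the multiplicativity of
$\sigma$ and~$\kappa$. Lemma~\ref{lowest} is a variant of the leading-term
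argument by which Hausmann, Holm and Puppe show that $r_G$ is injective
\cite[Lemma~3.8]{HHP}.

By Theorems \ref{main} and~\ref{commute} we have $x_i=\Sq^{2i}(x)$, so the
equation $\xi=0$ also describes the action of the squares on~$H_G^*(X)$:
\begin{equation}\label{action}
  \Sq(\sigma(x))=\sum_{i=0}^n\sigma(\Sq^{2i}(x))\,(1+u)^{n-i}
  \qquad\text{for $x\in H^{2n}(X)$.}
\end{equation}
This formula is not new in substance. After applying~$r_G$, it becomes the
classical formula for the squares of the Steenrod construction
$\sum_i\Sq^i(y)\,u^{n-i}$, which is a form of the Adem relations
(compare~\cite{BM}) and underlies the Singer functor of~\cite{LZ}. The link
between that functor and conjugation spaces was observed by Lannes,
see~\cite{PRS}. The classical formula suggested our choice of~$\xi$, but the
proof does not assume it.

\begin{example}
  Formula~\eqref{action} can be checked by hand for complex conjugation
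  on~$\CP^\infty$. Let $v\in H^2(\CP^\infty)$ and $b\in H^1(\RP^\infty)$ be the
  generators. Then $r_G(\sigma(v^n))=w^n$ with $w=b(b+u)$
  \cite[Example~3.7]{HHP}. From $\Sq(w)=w\,(1+u+w)$ we get
  $$
    \Sq(w^n)=\sum_{i=0}^n\binom ni\,w^{n+i}\,(1+u)^{n-i}.
  $$
  Since $\Sq^{2i}(v^n)=\binom ni v^{n+i}$, this is the image of~\eqref{action}
  under~$r_G$ for $x=v^n$.
\end{example}

\end{document}
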